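# Minimal sequences and wandering intervals without the unique representation hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cobo, Gutiérrez-Romo and Maass described the minimal sequences and wandering intervals attached to a non-real expanding eigenvalue β of a self-similar interval exchange. They assumed a "unique representation property", and expected it to follow from a Galois condition. We prove that it holds whenever β is a Galois conjugate of the Perron–Frobenius eigenvalue. For any eigenvector with algebraic entries, we also prove their structure theorem and determine the wandering orbits without this property. The main tools are an assignment argument and a transcendence theorem for finite extensions of rotations.

## 1. Introduction

### 1.1 Setting

Let σ be a primitive substitution on an alphabet $\mathcal A$. Let $M_{ab}$ be the number of $b$'s in $\sigma(a)$, and let θ be the Perron–Frobenius eigenvalue of $M$. For a vector γ and a word $w$, put $\gamma(w)=\sum_i\gamma_{w_i}$. Our standing assumption is the following.

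> β is an eigenvalue of $M$ with $|\beta|>1$, the number $\beta_0=\beta/|\beta|$ is not a root of unity, and Γ is an eigenvector for β with algebraic entries.

If β is simple, the condition on Γ is only a normalization.

An *edge* $e$ from $a$ to $b$ is a decomposition $\sigma(a)=pbs$. Its digit is $d(e)=\Gamma(p)$. The edges from $a$ are ordered by $|p|$. A finite or infinite path $x=e_1e_2\dots$ has *value*
$$\mathfrak z(x)=\sum_m\beta^{-m}d(e_m).$$
Let $F_a$ and $F_e$ be the compact sets of values of infinite paths starting at the letter $a$ and with the edge $e$, respectively. For τ in the unit circle $\mathbb T$ and $e$ an edge from $a$, put
$$v_a(\tau)=\min\operatorname{Re}(\tau F_a),\qquad v_e(\tau)=\min\operatorname{Re}(\tau F_e),\qquad g_e=v_e-v_a\ge0 .$$
We call $g_e$ the *gap* of $e$. The *unique representation property* (u.r.p.) says that every point of $F_a$ attaining some $v_a(\tau)$ is the value of only one infinite path from $a$.

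In the dynamical statements, $T$ is an interval exchange of $[0,1)$ with intervals $I_a$, self-similar on $[0,1/\theta)$. Then σ is its substitution and $(\Omega,S)$ is its subshift, as in [CGM2]. For $\gamma\in\mathbb R^{\mathcal A}$, let $\gamma_k(\omega)$, $k\in\mathbb Z$, be the Birkhoff cocycle of $\omega\mapsto\gamma_{\omega_0}$. A sequence ω is *minimal* if $\gamma_k(\omega)\ge0$ for all $k$. It is *summable* if $\sum_ke^{-\gamma_k(\omega)}<\infty$.

An *affine extension* for γ is an affine interval exchange $f$, together with a continuous non-decreasing surjection $h$, such that $hf=Th$ and $f$ has slope $e^{-\gamma_a}$ on $h^{-1}(I_a)$.

### 1.2 Previous results

Affine extensions exist exactly when γ is orthogonal to the length vector [CG]. Marmi, Moussa and Yoccoz [MMY] produced wandering intervals for almost every $T$, which says nothing about the countably many self-similar maps. Bressaud, Hubert and Maass [BHM] treated eigenvectors of real expanding conjugates of θ.

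For non-real β, the best results I know all assume the u.r.p.

* [CGM1, Theorems A and B] gives wandering intervals for $\gamma=\operatorname{Re}(z\Gamma)$ and almost every $z$. It singles out the cases where β is conjugate to θ or to $1/\theta$.
* [CGM2, §3] introduces a skew product $H$ and shows that it has finitely many minimal components, each an interval exchange. For "good" $z$, the minimal sequences are finite in number and come from backward $H$-orbits, and every affine extension has a wandering interval.

To my knowledge, the u.r.p. had been verified only for the cubic Arnoux–Yoccoz map. Both [CGM1, §1] and [CGM2, §8] expect it to follow from an algebraic condition like that of [BHM]. More recent work, such as [T] and [BFKT], concerns uniqueness for central-stable slopes and the regularity of semi-conjugacies.

### 1.3 New results

**Theorem A.** *Let σ be any primitive substitution, and let β be a non-real Galois conjugate of θ with $|\beta|>1$. Then the u.r.p. holds.*

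Let $R\tau=\beta_0^{-1}\tau$. An *arc* is a half-open arc $[\tau,\tau')$, and a *step function* is constant on each piece of a finite partition into arcs. An edge is *optimal* at τ if $g_e(\tau)=0$. It is *right-optimal* at τ if $g_e$ vanishes on an arc starting at τ.

**Theorem B.** *Under the standing assumption alone, the following hold.*

1. *The set $\Psi=\bigcup_e\partial\{g_e=0\}$ is finite. There is $c>0$ such that $g_e(\tau)\ge c\operatorname{dist}(\tau,\Psi)$ whenever $g_e(\tau)>0$.*
2. *Let $\mathbf e(\tau,a)$ be the first right-optimal edge from $a$, let $b$ be its end, and put $H(\tau,a)=(R\tau,b)$. For large $N$, the set $\Lambda=H^N(\mathbb T\times\mathcal A)$ does not depend on $N$. The map $H|_\Lambda$ is an interval exchange with finitely many minimal components.*
3. *The endpoints of Λ and the discontinuities of $\mathbf e|_\Lambda$ lie over algebraic numbers. The set Ξ defined below is contained in Ψ and consists of algebraic numbers.*

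Under the u.r.p., $H$ is the map of [CGM2], except that we do not record the last edge used.

Call a component *rigid* if at each of its points only one edge is right-optimal. Let $\Lambda_0$ be the union of the rigid components. The fibres of Λ and $\Lambda_0$ over $\mathbb T$ have constant cardinalities $r\ge1$ and $r_0\ge0$. For $y=(\tau,a)$, define the *margin*
$$\mathfrak m(y)=\min\{g_e(\tau): e\text{ an edge from }a,\ e\ne\mathbf e(y)\}\in[0,\infty].$$
Let Ξ be the set of limits of $\tau_k$, over sequences $(\tau_k,a)\in\Lambda_0$ whose margins tend to $0$.

Write $\gamma=\operatorname{Re}(z\Gamma)+\gamma'$ with $z\ne0$ and $\tau=z/|z|$. We call γ *admissible* if there are $1<\lambda<\kappa$ with
$$\|M^n\gamma'\|=O(\lambda^n),\qquad |\beta|^n\operatorname{dist}(\beta_0^n\tau,\Xi)\ge\kappa^n\quad\text{for large }n.$$
Here the distance to the empty set is taken to be $1$. The good eigenvectors of [CGM2] give admissible γ, with $\gamma'=0$.

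Suppose $\|M^n\gamma'\|=O(\lambda^n)$ for some $\lambda<|\beta|$. Then γ is admissible unless τ lies in infinitely many of a fixed sequence of exponentially shrinking arcs. The exceptional directions therefore have Hausdorff dimension zero.

They also include no algebraic number. Indeed, for algebraic $\tau,\xi\in\mathbb T$, Baker's theorem [B, Ch. 3] gives $|\beta_0^n\tau-\xi|\ge n^{-C}$ for large $n$, and Ξ is algebraic by Theorem B(3).

For $y\in\Lambda$, let $\omega(y)\in\Omega$ be the sequence with prefix-suffix decomposition $(\mathbf e(H^{-n}y))_{n\ge1}$ (see §6).

**Theorem C.** *Under the standing assumption alone, the following hold.*

1. *If γ is admissible, the sequences $\omega(y)$, for $y\in\Lambda_0$ over τ, are summable itineraries. They lie in $r_0$ distinct orbits.*
2. *For every $z\neq0$, each summable sequence for $\operatorname{Re}(z\Gamma)$ lies in the orbit of some $\omega(y)$ with $y\in\Lambda_0$ over τ.*
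3. *For a residual set of τ and all $t>0$, every affine extension for $\operatorname{Re}(t\tau\Gamma)$ is topologically conjugate to $T$.*

Thus either no vector $\operatorname{Re}(z\Gamma)$ yields a wandering interval, or every admissible one does.

Part 3 replaces [CGM2, Theorem 3.7]. As printed in the arXiv version, the "very bad" condition of that theorem forces $\beta_0^n\tau$ to converge, so it is never satisfied.

Now consider the condition

> **(N)** $\Gamma(w)\ne0$ for every non-empty factor $w$ of a word $\sigma^n(a)$.

It holds in both Galois cases of [CGM1].

* If β is conjugate to θ, then up to a scalar Γ is conjugate to a positive vector.
* If β is conjugate to $1/\theta$, take Γ conjugate to the translation vector δ of $T$, which is an eigenvector for $1/\theta$ with entries in $\mathbb Q(\theta)$. This choice is forced up to a scalar when β is simple. We have $\delta(w)\neq0$ because $T$ has no periodic point.

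**Theorem D.** *Assume (N) or the u.r.p. Then $\Lambda_0=\Lambda$, so $r_0=r\ge1$. Moreover:*

1. *Let γ be admissible. Then $\inf_k\gamma_k(\omega)>-\infty$ exactly on the $r$ orbits of the $\omega(y)$, for $y\in\Lambda$ over τ. Each of these orbits contains a finite, non-zero number of minimal sequences. The affine extensions form a simplex with $r$ vertices, and in every one of them the wandering intervals have full Lebesgue measure.*
2. *For any $\gamma=\operatorname{Re}(z\Gamma)$ with $z\ne0$, all $r$ of these orbits are summable if and only if*
$$\sum_n\exp\Big(-|z||\beta|^n\min\{\mathfrak m(y):y\in\Lambda\text{ over }\beta_0^n\tau\}\Big)<\infty .$$
3. *Under (N), the vector $\operatorname{Re}(z\Gamma)$ has finitely many minimal sequences for every $z\ne0$.*

Decomposing γ along generalized eigenspaces gives a self-similar analogue of [MMY].

**Corollary.** *Let β be a non-real conjugate of θ with $|\beta|>1$. Suppose all eigenvalues other than $\theta,\beta,\bar\beta$ have modulus less than $|\beta|$. Then for almost every γ orthogonal to the length vector, every affine extension has wandering intervals of full measure. The same holds for every algebraic γ in this hyperplane with non-zero β-component.*

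This applies to the infinite family with irreducible sextic characteristic polynomial in [CGM2, §8], for which the u.r.p. was left open.

We do not decide whether the u.r.p. itself holds for conjugates of $1/\theta$, or whether $r_0=0$ can occur for an interval exchange. Non-algebraic eigenlines in multiple eigenspaces are not treated.

Below, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Preliminaries

Put $\rho=1/|\beta|$. The functions $v_a$ and $v_e$ are Lipschitz. For an edge $e$ ending at $b$, we have $v_e(\tau)=\operatorname{Re}(\tau\beta^{-1}d(e))+\rho v_b(R\tau)$. So for a path $x=e_1\dots e_n$ from $a$ to $b$,
$$\operatorname{Re}(\tau\mathfrak z(x))+\rho^nv_b(R^n\tau)-v_a(\tau)=\sum_{m=1}^n\rho^{m-1}g_{e_m}(R^{m-1}\tau).\tag{1}$$

A path is *optimal* at τ if each $e_m$ is optimal at $R^{m-1}\tau$. Right-optimal and left-optimal paths are defined in the same way. By (1), an infinite path from $a$ is optimal at τ exactly when its value attains $v_a(\tau)$.

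**Lemma 1.**

(a) *No closed path is optimal at a dense set of directions. Hence no optimal infinite path is eventually periodic.*

(b) *No infinite path is optimal at all points of an arc.*

(c) *If an infinite path $x$ from $a$ is right-optimal at τ, then $v_a(\tau')=\operatorname{Re}(\tau'\mathfrak z(x))+o(|\tau'-\tau|)$ as $\tau'\to\tau$ from the right. Hence all such paths have the same value. The same holds on the left.*

*Proof.* (a) The path of first edges from $b$ has value $0$. The path of last edges has value $\Gamma_b$, by telescoping. Since $\Gamma\neq0$ and σ is primitive, no $F_a$ is a single point.

Suppose a closed path $w$ at $a$ is optimal on a dense set. By continuity it is optimal everywhere, and so is $w^\infty$. Then $F_a$ is a point, a contradiction. Finally, if $w^\infty$ is optimal at τ, then $w$ is optimal on the dense set $\{R^{k|w|}\tau:k\ge0\}$.

(b) If $x$ is optimal on $J$, its $m$-th tail is optimal on $R^mJ$. Choose $m<m'$ such that the two tails start at the same letter and the two arcs overlap. These tails have the same value. That value is then also the value of $(e_{m+1}\dots e_{m'})^\infty$, which is therefore optimal. This contradicts (a).

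(c) For each $n$, the right side of (1) vanishes just to the right of τ. So the limit points of the right difference quotients of $v_a$ are within $O(\rho^n)$ of $\operatorname{Re}(i\tau\mathfrak z(x))$. Let $n\to\infty$. The value and right derivative of $v_a$ at τ then determine $\mathfrak z(x)$. ∎

A *step skew product* is a map $G(\tau,q)=(R\tau,\pi_\tau q)$ of $\mathbb T\times Q$, where $Q$ is finite and $\tau\mapsto\pi_\tau\in Q^Q$ is a step function.

**Lemma 2.** *For large $N$, the set $\Lambda_G=G^N(\mathbb T\times Q)$ does not depend on $N$, and $G$ is a bijection of it. It splits into finitely many invariant components. Each is a finite union of arcs with constant fibre cardinality. For every arc $J$ in a component $Y$, there is $L$ with $Y=\bigcup_{m=0}^LG^mJ=\bigcup_{m=0}^LG^{-m}J$, inverses being taken in $\Lambda_G$.*

*Proof.* Put $\pi^n_\tau=\pi_{R^{n-1}\tau}\cdots\pi_\tau$, and let $k$ be the least value of $|\pi^n_\tau(Q)|$ over all $n$ and τ. For some $n$ it is attained on an arc, and every $R$-orbit meets this arc in bounded time.

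So for large $n$, all fibres of the decreasing sets $G^n(\mathbb T\times Q)$ have $k$ points. These sets therefore stabilize, and $G$ is an interval exchange on $\Lambda_G$.

Return times of an interval exchange to an arc are bounded. Hence each of the sets $\bigcup_{m\ge0}G^{\pm m}J$ is a finite union. It is invariant because $G$ preserves length.

An invariant finite union of arcs has constant fibre cardinality, since $R$ is minimal. Such sets therefore form a finite Boolean algebra. Its atoms are the components. ∎

## 3. A transcendence theorem

**Theorem 3.** *Let $G$ be a step skew product over any irrational rotation. Let $K\subset\mathbb C$ be a number field, $\beta\in K$ an algebraic integer with $|\beta|>1$, and $d:\mathbb T\times Q\to K$ a step function. Put*
$$\Delta(y)=\sum_{m\ge0}\beta^{-m}d(G^my).$$

(a) *If $\Delta(y)\in K$ and $\iota:K\to\mathbb C$ is an embedding with $|\iota\beta|>1$, then $\iota\Delta(y)=\sum_m\iota\big(\beta^{-m}d(G^my)\big)$.*

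(b) *Δ takes only finitely many algebraic values. If $\Delta(y)$ is algebraic, then Δ is constant on an arc starting at $y$.*

For $|Q|=1$, the transcendence of such sums is studied in [LOW] and [BL]. See also [SS] for systems with pure discrete spectrum. We need arbitrary $Q$.

Our proof follows the pattern of the Siegel–Shidlovskii and Mahler methods (compare [AF]), but uses no functional equation. Passing to limit series is an idea of Loxton and van der Poorten, also used in [BL].

### 3.1 Two lemmas

Let $q_n\le q_n'\le2q_n$ be positive integers such that
$$|uq_n+u'q_n'|\to\infty\quad\text{for every }(u,u')\in\mathbb Z^2\setminus\{0\}.\tag{2}$$
Put $x_n=(\beta^{-q_n},\beta^{-q_n'})$. Call a sequence *negligible* if it is $O(e^{-Lq_n})$ for every $L$.

Write $X=(X_1,X_2)$. Let $\mathcal R\subset\mathbb Z[[X]]$ be the ring of series converging absolutely on the open unit bidisc, and let $\mathcal E$ be its field of fractions.

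**Lemma 4.** (i) *$\mathbb Q(X)$ is algebraically closed in $\mathcal E$.*

(ii) *If $0\ne f\in\mathcal R$, then $|f(x_n)|\ge e^{-Cq_n}$ for large $n$.*

*Proof.* (i) This is Fatou's classical argument. Let $u=f_1/f_2$ be algebraic over $\mathbb Q(X)$. After multiplying by a polynomial, we may assume that $u$ is integral over $\mathbb Z[X]$. Since $\mathbb Z[[X]]$ is integrally closed, $u\in\mathbb Z[[X]]$.

The monic equation shows that $f_1/f_2$ is bounded on the bidisc, off the zeros of $f_2$. By Riemann's extension theorem, it extends to a bounded holomorphic function, whose Taylor series is $u$. By Parseval's identity, the integer coefficients of $u$ are square-summable. So $u$ is a polynomial.

(ii) Let $m$ be the lowest total degree in $f$. The terms of degree above $2m$ contribute $O(|\beta|^{-(2m+1)q_n})$. By (2), the exponents of $\beta^{-1}$ in the finitely many other non-zero terms differ pairwise by amounts tending to infinity. So the term with the least exponent dominates, and that exponent is at most $2mq_n$. ∎

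Let $\operatorname{ht}$ be the absolute logarithmic height. We use two standard facts [W, Ch. 3].

* For $u\in K^\times$, $\big|\log|u|\big|\le[K:\mathbb Q]\operatorname{ht}(u)$.
* For an integer polynomial $A$, $\operatorname{ht}A(u_1,\dots,u_k)\le\sum_i(\deg_iA)\operatorname{ht}(u_i)+O_A(1)$.

**Lemma 5.** *Let $f_1,\dots,f_s\in\mathcal R$ be linearly independent over $\mathbb Q(X)$. Let $y_n\in K^s$ have coordinates of height $O(q_n)$. If $\sum_ly_{n,l}f_l(x_n)$ is negligible, then $y_n=0$ for large $n$.*

*Proof.* Suppose not. Pass to a subsequence on which, say, $y_{n,1}\ne0$. By a diagonal argument, we may also assume that each polynomial in $\mathbb Q[X,Y_1,\dots,Y_s]$ is either eventually zero or eventually non-zero at $(x_n,y_n)$.

The $Y$-homogeneous polynomials that are eventually zero span a homogeneous prime ideal $\mathfrak p$. We have $Y_1\notin\mathfrak p$, and $\mathfrak p\cap\mathbb Q[X]=0$ by Lemma 4(ii). Thus $\mathcal S=\mathbb Q(X)[Y]/(\mathfrak p)$ is a graded domain. The dimensions $D_k$ of its graded pieces satisfy $1\le D_k\le(k+1)^s$.

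By Lemma 4(i), and because the characteristic is zero, the extension $\mathcal E/\mathbb Q(X)$ is regular. Hence $\mathcal S'=\mathcal S\otimes_{\mathbb Q(X)}\mathcal E$ is a domain [L, VIII §4]. The element $\Phi=\sum_lY_l\otimes f_l$ is non-zero, because the $f_l$ are independent and $Y_1\neq0$ in $\mathcal S$. Therefore
$$\dim_{\mathcal E}\ \mathcal S'_k/\Phi\mathcal S'_{k-1}=D_k-D_{k-1}.$$

Fix an integer $L$ with $L\log|\beta|>3[K:\mathbb Q]\operatorname{ht}(\beta)$. Since $D_k$ grows at most polynomially, we can fix $k\geq1$ such that $D=D_k$ and $D'=D_k-D_{k-1}$ satisfy $L^2D'\le D$.

Choose monomials $m_1,\dots,m_D$ in $Y$ that form a basis of $\mathcal S_k$, the first $D'$ giving a basis of the quotient above. Clearing denominators gives $u,u_{ij}\in\mathcal R$, with $u\ne0$, such that each element
$$u\,m_i-\sum_{j\le D'}u_{ij}m_j\tag{3}$$
lies in the ideal of $\mathcal R[Y]$ generated by Φ and $\mathfrak p\cap\mathbb Z[X,Y]$. Every element of $\mathcal R[Y]$ has modulus at most $e^{O(q_n)}$ at $(x_n,y_n)$. So (3) is negligible at these points.

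For $N\ge1$, choose $A_1,\dots,A_D\in\mathbb Z[X]$ of degree at most $N$, not all zero, such that no series $\sum_iA_iu_{ij}$ has a term of degree less than $LN$. This is possible because there are more unknowns than linear conditions:
$$D(N+1)(N+2)/2>D'LN(LN+1)/2 .$$

Then $A=\sum_iA_im_i$ is not in $\mathfrak p$, so $A(x_n,y_n)\ne0$ for large $n$. By (3), and Lemma 4(ii) applied to $u$,
$$\limsup_n q_n^{-1}\log|A(x_n,y_n)|\le-LN\log|\beta|+C_1 .$$
The height inequalities give
$$\liminf_n q_n^{-1}\log|A(x_n,y_n)|\ge-3[K:\mathbb Q]\operatorname{ht}(\beta)N-C_2 .$$
The constants $C_1$ and $C_2$ do not depend on $N$. For large $N$ the two bounds contradict each other. ∎

### 3.2 Proof of Theorem 3(a)

Let φ be the rotation number, let $q_n$ be the denominators of its convergents, and put $q_n'=q_n+q_{n-1}$.

Condition (2) holds. Indeed, $k_n=uq_n+u'q_n'$ satisfies $\|k_n\varphi\|\to0$, so a bounded subsequence of $(k_n)$ is eventually zero. This is impossible, because $q_n$ and $q_n'$ are coprime and tend to infinity.

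Give the circle length $1$, and take an arc $J_n$ of length $\|q_{n-1}\varphi\|$ containing the first coordinate of $y$. Its first return times are $q_n$ and $q_n'$, each on a subarc. The two towers over these subarcs partition the circle.

Each discontinuity of π or $d$ lies in one floor, so it cuts $J_n$ at most once. Hence the sequence $d_m=d(G^my)$ is a concatenation of blocks of length $q_n$ or $q_n'$, taken from a list $W_{n,1},\dots,W_{n,k}$ whose size is bounded independently of $n$.

Pass to a subsequence with the following properties.

* The size $k$ is constant.
* Whether $W_{n,j}$ has length $q_n$ or $q'_n$ depends only on $j$.
* For each $i\ge0$, the index of the $i$-th block is eventually a constant $j_i$.

Let $\nu_i\in\mathbb N^2$ count the blocks of each length among $j_0,\dots,j_{i-1}$, so that $|\nu_i|=i$. For $1\le j\le k$, put
$$\phi_j=\sum_{i:\,j_i=j}X^{\nu_i}\in\mathcal R,\qquad Z_{n,j}=\sum_{l\ge0}(W_{n,j})_l\,\beta^{-l}.$$
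Also put $\phi_0=1$ and $Z_{n,0}=-\Delta(y)$. All the $Z_{n,j}$ have height $O(q_n)$.

If $|\iota\beta|>1$, the numbers $\iota Z_{n,j}$ are bounded. Comparing the first $i$ blocks, for each fixed $i$, gives
$$\sum_{j=0}^k\iota(Z_{n,j})\,\phi_j(\iota x_n)=\sum_m\iota(\beta^{-m}d_m)-\iota\Delta(y)+\text{negligible}.\tag{4}$$

Choose among the $\phi_j$ a basis $f_1,\dots,f_s$ of their $\mathbb Q(X)$-span. Write $P\phi_j=\sum_lP_{jl}f_l$ with $P,P_{jl}\in\mathbb Z[X]$ and $P\neq0$. Put $y_{n,l}=\sum_jZ_{n,j}P_{jl}(x_n)$.

Taking $\iota=\mathrm{id}$ in (4) shows that $\sum_ly_{n,l}f_l(x_n)$ is negligible. By Lemma 5, $y_n=0$ for large $n$.

For general ι, the left side of (4), multiplied by $\iota P(x_n)\ne0$, equals $\sum_l\iota(y_{n,l})f_l(\iota x_n)=0$. Letting $n\to\infty$ proves (a). ∎

### 3.3 Proof of Theorem 3(b)

Suppose $\Delta(y)$ is algebraic, and enlarge $K$ to contain it. The numbers $\Delta_m=\Delta(G^my)$ satisfy $\Delta_{m+1}=\beta(\Delta_m-d_m)$. So they lie in $K$ and have a common denominator. Let $N_k=|\{\Delta_0,\dots,\Delta_k\}|$.

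If $|\iota\beta|>1$, then $\iota\Delta_m$ is bounded, by (a).

If $|\iota\beta|\le1$, then $|\iota\Delta_{m+1}|\le|\iota\Delta_m|+C$. The running maximum grows only when a new value appears, so $|\iota\Delta_m|\le CN_k$ for $m\le k$.

Taking norms, we see that distinct values among $\Delta_0,\dots,\Delta_k$ are at least $cN_k^{-[K:\mathbb Q]}$ apart.

On the other hand, the sum of the first $l$ terms of Δ is a step function with at most $Cl$ values, and it is within $C|\beta|^{-l}$ of Δ. Taking $l$ to be a large multiple of $\log(2N_k)$ gives $N_k\le C\log(2N_k)$. Thus $(\Delta_m)$ takes finitely many values.

Suppose moreover that $y$ lies in a component $Y$. Its orbit meets every arc of $Y$, and Δ is right-continuous. So $\Delta(Y)$ is finite, and Δ is constant just to the right of each point of $Y$.

Finally, with $N$ as in Lemma 2, Δ is a $K$-valued step function plus $\beta^{-N}\Delta\circ G^N$. There are finitely many components, so both assertions follow. ∎

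We will apply Theorem 3 to the difference of the values of two paths generated by one step skew product. To do so, use the diagonal action on $\mathbb T\times Q^2$ and the difference of the two digits.

## 4. Proof of Theorem B

We do not yet know that optimal edges can be chosen as step functions. The next proposition finds such a choice on a recurrent part, by solving a finite assignment problem.

**Proposition 6.** *There are an arc $U$, a set $\mathcal C\subset\mathcal A$ and an integer $N_0$ with the following properties.*

(i) *If $n\ge N_0$ and $R^n\tau\in U$, then from each letter there is a path of length $n$ that is optimal at τ and ends in $\mathcal C$.*

(ii) *There are a step skew product $G$ on $\mathbb T\times\mathcal C$ and an edge-valued step function $\mathbf f$ such that, for $(\tau,b)\in U\times\mathcal C$, the sequence $x^*(\tau,b)=(\mathbf f(G^m(\tau,b)))_{m\ge0}$ is a path from $b$ that is right-optimal at τ.*

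*Proof.* Let $\pi_\tau(a)$ be the end of the first edge from $a$ that is optimal at τ. Put $\pi^n_\tau=\pi_{R^{n-1}\tau}\cdots\pi_\tau$.

The set Ψ is closed and nowhere dense. Call τ *generic* if its full $R$-orbit avoids Ψ. Generic points are dense, by Baire's theorem, and each $\pi_\tau^n$ is locally constant at them.

Choose a generic $\tau_*$ and $N_0\ge1$ that minimize the size of $\mathcal C=\pi^{N_0}_{\tau_*}(\mathcal A)$. Take an arc $U$ around $R^{N_0}\tau_*$ so short that its return times are at least $N_0$ and
$$\pi^{N_0}_{R^{-N_0}\tau}(\mathcal A)=\mathcal C\qquad\text{for all }\tau\in U.$$
This gives (i).

Suppose $\tau\in U$ is generic and has first return time $n$. Then $\pi^n_\tau(\mathcal C)=\pi^{n+N_0}_{R^{-N_0}\tau}(\mathcal A)\subset\mathcal C$. By the minimality of $|\mathcal C|$, the map $\pi_\tau^n$ permutes $\mathcal C$.

Now fix a subarc of $U$ with constant return time $n$. A *system* $P$ is a family of paths of length $n$ joining $\mathcal C$ bijectively to $\mathcal C$. Let $\mathfrak z(P)$ be the sum of their values. Summing (1) over $P$ gives
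$$\operatorname{Re}(\tau\mathfrak z(P))+\rho^n\sum_{b\in\mathcal C}v_b(R^n\tau)-\sum_{b\in\mathcal C}v_b(\tau)\ \ge0,\tag{5}$$
with equality exactly when all paths of $P$ are optimal.

The minimum of (5) over $P$ vanishes at generic points of the subarc. By continuity it vanishes on the whole subarc. Only the first term depends on $P$. So any system minimizing $\operatorname{Re}(\tau\mathfrak z(P))$ consists of optimal paths. There are finitely many of these linear forms, so a minimizer $P(\tau)$ can be chosen as a step function on $U$.

Each point of $\mathbb T$ is uniquely $R^j\tau$, with $\tau\in U$ and $0\le j<n(\tau)$. Let $\mathbf f(R^j\tau,b)$ be the $(j+1)$-st edge of the path of $P(\tau)$ starting at $b$. Let $G$ keep the state $b$, except that when $j=n(\tau)-1$ it replaces $b$ by the end of that path.

The paths $x^*(\tau,b)$ are then optimal. Each of their edges is a step function of τ, so they are right-optimal. ∎

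**Proof of B(1).** Fix $\tau_0$ and $a$. Choose $n>N_0$ with $R^n\tau_0\in U$, and let $\tau=\tau_0e^{it}$ with $t\geq0$ small. For each path $w$ of length $n$ from $a$ to a letter $b\in\mathcal C$, put
$$\zeta_w(\tau)=\mathfrak z(w)+\beta^{-n}\mathfrak z\big(x^*(R^n\tau,b)\big),\qquad u_w(\tau)=\operatorname{Re}(\tau\zeta_w(\tau)).$$
By Proposition 6(i), $v_e$ is the minimum of the $u_w$ over the paths $w$ starting with $e$. By Lemma 1(c),
$$u_w(\tau)=\operatorname{Re}(\tau\zeta_w(\tau_0))+o(t).$$

Compare two such paths $w$ and $w'$.

* If $\zeta_w(\tau_0)\ne\zeta_{w'}(\tau_0)$, then $u_w-u_{w'}$ has a non-zero value or a non-zero right derivative at $\tau_0$. For small $t>0$, it has constant sign and modulus at least $ct$.
* If $\zeta_w(\tau_0)=\zeta_{w'}(\tau_0)$, the values of the two tails $x^*$ differ by the algebraic number $\beta^n(\mathfrak z(w')-\mathfrak z(w))$. By Theorem 3(b), this difference is constant for small $t\ge0$. So $u_w=u_{w'}$ there.

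It follows that, just to the right of $\tau_0$, each $g_e$ is either identically zero or at least $ct$. Reversing the orientation of the circle gives the same on the left.

So Ψ is closed and discrete, hence finite. The stated inequality holds near every $\tau_0$, hence everywhere by compactness. ∎

**Proof of B(2).** By B(1), the set of right-optimal edges from $a$ is a non-empty step function of τ. So $H$ is a step skew product, and Lemma 2 applies. ∎

Off Ψ, optimal and right-optimal edges coincide. We write $x(y)=(\mathbf e(H^my))_{m\ge0}$ and $\zeta(y)=\mathfrak z(x(y))$.

**Proof of B(3).** By rigidity and B(1), $\mathfrak m(\tau,a)\ge c\operatorname{dist}(\tau,\Psi)$ on $\Lambda_0$. So $\Xi\subset\Psi$, and compactness gives
$$\mathfrak m(\tau,a)\ge c\operatorname{dist}(\tau,\Xi)\qquad\text{on }\Lambda_0.\tag{6}$$

Let $\xi\in\mathbb T$ be transcendental. Then so is every point of its $R$-orbit. Also,
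$$\operatorname{Re}(\xi u)\ne0\quad\text{for every algebraic }u\neq0,\tag{7}$$
since otherwise $\xi^2=-\bar u/u$.

Choose $N\ge1$ such that the fibre of Λ is locally constant at $\tau_0=R^{-N}\xi$ and at $R^N\xi$. For τ near $\tau_0$, the $H$-paths of length $2N$ join the first fibre bijectively to the second. They form one family $P^+$ to the right of $\tau_0$ and one family $P^-$ to the left.

As in (5), the sums of (1) over these two families differ by $\operatorname{Re}\big(\tau(\mathfrak z(P^+)-\mathfrak z(P^-))\big)$. Both sums vanish at $\tau_0$. By (7) applied to $\tau_0$, we get $\mathfrak z(P^+)=\mathfrak z(P^-)$.

Hence both families are optimal on both sides of $\tau_0$. Since $H$ selects the first right-optimal edge, $P^+=P^-$. So Λ and $\mathbf e|_\Lambda$ are locally constant over every transcendental direction.

Suppose in addition that $\xi\in\Xi$. Then there are a point $y=(\xi,a)\in\Lambda$, which is a limit of points of $\Lambda_0$, and an edge $e\ne\mathbf e(y)$ from $a$ with $g_e(\xi)=0$. By the previous paragraph, $x(y)$ is both right-optimal and left-optimal.

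Let $\zeta'\in F_e$ attain $v_e(\xi)$. By Lemma 1(c), on both sides of ξ,
$$0\le g_e(\tau)\le\operatorname{Re}\big(\tau(\zeta'-\zeta(y))\big)+o(|\tau-\xi|).$$
The first term on the right vanishes at ξ. The two-sided inequality forces its derivative to vanish too, so $g_e(\tau)=o(|\tau-\xi|)$. By B(1), $g_e$ vanishes near ξ. This contradicts rigidity at the nearby points of $\Lambda_0$. ∎

## 5. Counting representations

**Proof of Theorem A.** If $\beta^k=\bar\beta^k$ for some $k\ge1$, Galois conjugation would give a second eigenvalue of modulus θ. So $\beta_0$ is not a root of unity.

The eigenvalue β is simple, and the u.r.p. is unchanged by scaling Γ. Normalize one entry of Γ to be $1$. Then Γ has entries in $K=\mathbb Q(\beta)$. The embedding ι with $\iota\beta=\theta$ sends Γ to a positive Perron–Frobenius eigenvector $\ell$. The use of this embedding comes from [BHM], where the relevant paths are eventually periodic.

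*Claim.* Let $x,x'$ be paths from $a$ that are optimal at τ and have the same value. Suppose their tails after some $n$ steps are $x(R^n\tau,b)$ and $x(R^n\tau,b')$. Then $x=x'$.

Suppose not, and write $p_m,p_m'$ for the prefixes belonging to their edges. After deleting a common initial segment, we may assume that the first edge of $x$, ending at $b_1$, precedes the first edge of $x'$.

The values of the two tails differ by an element of $K$. By Theorem 3(a), we may apply ι term by term to the equality $\mathfrak z(x)=\mathfrak z(x')$:
$$\sum_m\theta^{-m}\ell(p_m)=\sum_m\theta^{-m}\ell(p_m').$$

Every edge $\sigma(a)=pbs$ satisfies $\ell(p)\le\theta\ell_a-\ell_b$. By telescoping, the left side is at most $\theta^{-1}\ell(p_1b_1)\le\theta^{-1}\ell(p_1')$. So $p_m'$ is empty for all $m\ge2$. Then $x'$ is eventually periodic, contradicting Lemma 1(a). This proves the claim.

Suppose two edges from $a$ were right-optimal at τ. Continuing each by $H$ gives two right-optimal paths. They have the same value by Lemma 1(c), contradicting the claim. So off Ψ, each letter has exactly one optimal edge.

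Every $R$-orbit meets Ψ finitely often. Hence every optimal path eventually follows $H$, and the claim gives the u.r.p. ∎

**Proposition 7.** *Assume (N) or the u.r.p. Then every component is rigid. Moreover, there are $N_1$ and $c>0$ such that every path of length $N_1$, started at any $(\tau,a)$, either visits Λ or uses an edge whose gap at the corresponding direction is at least $c$.*

*Proof.* We first show that the number of infinite right-optimal paths from $(\tau,a)$ is at most some constant $B$. Under the u.r.p., Lemma 1(c) gives $B=1$.

Assume (N). Let $w,w'$ be right-optimal paths of length $n$ from $a$, ending at $b$ and $b'$. By Lemma 1(c),
$$\beta^n\mathfrak z(w)-\beta^n\mathfrak z(w')=\zeta(R^n\tau,b')-\zeta(R^n\tau,b).$$
The left side is algebraic. By Theorem 3(b), it lies in a finite set that does not depend on τ, $a$ or $n$.

The number $\beta^n\mathfrak z(w)$ is the Γ-sum of the prefix of $\sigma^n(a)$ determined by $w$. By (N), different paths give different numbers. This gives the bound $B$.

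In a non-rigid component, an $H$-orbit would meet a second right-optimal edge infinitely often, by Lemma 2. This would give infinitely many right-optimal paths. So all components are rigid.

Likewise, a right-optimal path departs from $\mathbf e$ fewer than $B$ times. Let $N$ be as in B(2), and put $N_2=B(N+1)$. A right-optimal path of length $N_2$ follows $H$ for $N$ consecutive steps, so it visits Λ.

Put $N_1=(|\Psi|+1)N_2$. Choose $\eta>0$ so that any $N_1$ consecutive points of an $R$-orbit are more than $2\eta$ apart. Cut a path of length $N_1$ into $|\Psi|+1$ pieces of length $N_2$. Along one of the pieces, all directions are at distance at least η from Ψ. By B(1), this piece is right-optimal or has a gap of at least $c\eta$. ∎

## 6. Proofs of Theorems C and D

### 6.1 Standard facts

**Conformal measures.** A probability μ on $[0,1)$ is *conformal* if $\mu(TE)=e^{-\gamma_a}\mu(E)$ for all Borel $E\subset I_a$. Affine extensions correspond bijectively to conformal measures, through $\mu=h_*\mathrm{Leb}$; see [CG] and [CGM1, §2]. The map $h$ is recovered as the generalized inverse of the distribution function of μ.

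The maximal wandering intervals are the $h$-preimages of atoms. If there are no atoms, $h$ is a conjugacy. The itinerary of an atom is summable. Conversely, a summable itinerary ω gives a conformal measure on its orbit, with weights proportional to $e^{-\gamma_k(\omega)}$. Using the injective itinerary map, we regard μ as a measure on Ω.

**Addresses.** Each $\omega\in\Omega$ has a prefix-suffix decomposition, or *address*, $(e_n)_{n\ge1}$. Here $e_n$ is an edge from $a_n$ to $a_{n-1}$, and $a_0=\omega_0$. Every such sequence of edges is the address of a finite, non-zero number of points of Ω [CS].

The address determines an occurrence of $\sigma^n(a_n)$ containing the origin, which we call the *$n$-block*. The $O(\theta^n)$ positions of this block correspond to the paths $e_n'\dots e_1'$ from $a_n$. The origin corresponds to $e_n\dots e_1$.

Suppose the address is not eventually periodic. Then infinitely many prefixes and infinitely many suffixes are non-empty, so the blocks exhaust $\mathbb Z$. The address determines ω, and the orbit of ω consists of the sequences whose addresses eventually agree with it.

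In this case ω is also the itinerary of a point. Indeed, the points of $[0,1)$ whose addresses begin with $e_1,\dots,e_n$ form nested half-open intervals. If their intersection were empty, they would eventually share their right endpoint. By self-similarity, $e_n$ would then be a fixed function of $a_{n-1}$, and the address would be eventually periodic.

By Lemma 1(a), the address $(\mathbf e(H^{-n}y))_{n\geq1}$ is not eventually periodic for any $y\in\Lambda$. So $\omega(y)$ is a well-defined itinerary. Distinct points of one fibre give distinct orbits, because $H$ is injective on Λ.

**Birkhoff sums.** Put $\tau_j=\beta_0^j\tau$. Let $k$ be the position of the $n$-block that corresponds to $e_n'\dots e_1'$. Apply (1) at $\tau_n$ to this path and to the path of the origin, subtract, and multiply by $|z||\beta|^n$. If $\|M^n\gamma'\|=O(\lambda^n)$ with $\lambda>1$, this gives
$$\gamma_k(\omega)=|z|\sum_{j=1}^n|\beta|^j\big(g_{e_j'}(\tau_j)-g_{e_j}(\tau_j)\big)+O(\lambda^n).\tag{8}$$
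When $\gamma'=0$, the error is $O(1)$.

### 6.2 Proof of Theorem C

**(1)** All gaps along the address of $\omega(y)$ vanish. If $k$ lies in the $n$-block but not in the $(n-1)$-block, then $e_n'\ne e_n$. By (6), (8) and admissibility, $\gamma_k(\omega(y))\ge c\kappa^n$ for large $n$. Since $\sum_n\theta^ne^{-c\kappa^n}<\infty$, the sequence is summable.

**(2)** Let ω be summable, with address $(e_n)$. For an edge $e\ne e_n$ from $a_n$, consider the position $k$ of the $n$-block whose path is $e$ followed by optimal edges. By (8),
$$\gamma_k(\omega)\le|z||\beta|^ng_e(\tau_n)+O(1).$$
Different values of $n$ give different positions. Therefore
$$\sum_n\exp\Big(-|z||\beta|^n\min_{e\ne e_n}g_e(\tau_n)\Big)<\infty,\tag{9}$$
where $e$ ranges over the edges from $a_n$.

So for large $n$, the edge $e_n$ is the only optimal edge at $y_n=(\tau_n,a_n)$. Hence $e_n=\mathbf e(y_n)$ and $Hy_n=y_{n-1}$. These points thus form a backward orbit in a component $Y$ of Λ.

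This orbit enters every arc of $Y$ infinitely often, so $Y$ is rigid. The address of ω eventually agrees with that of $\omega(y)$, where $y=H^ny_n\in Y$ for large $n$.

**(3)** On each component $Y$ we have $\inf\mathfrak m=0$. Otherwise, by the uniform continuity of the gaps, a path $x(y)$ would be optimal on an arc, contradicting Lemma 1(b).

Fix $n_0$ and an arc $J\subset Y$, and take $L$ from Lemma 2. Choose $y'\in Y$ with $\mathfrak m(y')<|\beta|^{-n_0-L}$. Then $H^ny'\in J$ for some $n\in[n_0,n_0+L]$. By right-continuity, $\mathfrak m(H^{-n}y)<|\beta|^{-n}$ for all $y$ in a subarc of $J$.

Hence, for all $y\in\Lambda$ outside a meagre set, this inequality holds for infinitely many $n$. The projection of that meagre set to $\mathbb T$ is meagre.

For τ outside this projection, (9) fails for every $\omega(y)$ over τ and every value of $|z|$. By part 2, no sequence is summable. So no conformal measure has an atom. ∎

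### 6.3 Proof of Theorem D

Proposition 7 gives $\Lambda_0=\Lambda$.

**(1)** Call level $n$ of an address *regular* if $(\tau_n,a_n)\in\Lambda$ and $e_n=\mathbf e(\tau_n,a_n)$.

Suppose a large level $n$ is not regular, and apply Proposition 7 to $e_{n+N_1}\dots e_{n+1}$. Either this path has a gap of at least $c$, or it visits Λ. In the second case, the address must then depart from $\mathbf e$ at a point of Λ, at some level that is at least $n$.

By (6) and admissibility, which forces $\kappa\le|\beta|$, in both cases
$$|\beta|^jg_{e_j}(\tau_j)\ge c\kappa^n\quad\text{for some }j\in[n,n+N_1].$$
Let $k$ be a position of the $(n+N_1)$-block whose path is optimal. By (8),
$$\gamma_k(\omega)\le-c\kappa^n.\tag{10}$$

So if $\gamma_k(\omega)$ is bounded below, all large levels are regular, and ω lies in the orbit of some $\omega(y)$. Conversely, Theorem C(1) shows that $\gamma_k\to\infty$ as $|k|\to\infty$ on these orbits. The minimum along each of them is therefore attained a finite, non-zero number of times.

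Now let μ be conformal. Let $E$ be the set of sequences with given edges $e_1,\dots,e_{n+N_1}$, for which level $n$ is not regular. The position $k$ and the sum in (10) can be taken constant on $E$. From
$$1\ge\mu(S^kE)=e^{-\gamma_k}\mu(E)$$
we get $\mu(E)\le e^{-c\kappa^n}$.

There are $O(\theta^n)$ such sets. By the Borel–Cantelli lemma, μ-almost every address is eventually regular. So μ is carried by the $r$ summable orbits.

The conformal measures are therefore exactly the convex combinations of the $r$ orbit measures. They are purely atomic, so the wandering intervals have total length $1$.

**(2)** Let $\varepsilon_n$ be the $n$-th term of the series. If all $r$ orbits are summable, adding (9) over them gives $\sum_n\varepsilon_n<\infty$.

For the converse, put
$$Z_n(a)=\sum_{e_n\dots e_1\text{ from }a}\exp\Big(-|z|\sum_{j=1}^n|\beta|^jg_{e_j}(\tau_j)\Big),$$
$$W_n=\max\{Z_j(a):0\le j\le n,\ (\tau_j,a)\in\Lambda\}\ge1 .$$

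The paths that visit Λ within $N_1$ steps contribute at most $CW_n$ to $Z_n(a)$. By Proposition 7, the others contribute $O(\theta^ne^{-c|\beta|^n})=O(1)$. So $Z_n(a)\le CW_n$ for every letter $a$.

For $(\tau_n,a)\in\Lambda$, splitting according to the first edge now gives
$$Z_n(a)\le(1+C\varepsilon_n)W_{n-1}.$$
If $\sum_n\varepsilon_n<\infty$, then $W_n$ is bounded. By (8), the sum of $e^{-\gamma_k(\omega(y))}$ over the $n$-block is at most $CW_n$. So every $\omega(y)$ over τ is summable.

**(3)** If τ is algebraic, then γ is admissible and part 1 applies.

If τ is transcendental, (N) and (7) show that the prefixes of $\sigma^n(a)$ have pairwise distinct γ-sums. The origin of a minimal sequence is then the unique minimizing position of its $n$-block. So $a_n$ determines $e_1,\dots,e_n$. Hence minimal sequences have at most $|\mathcal A|$ different addresses, and there are finitely many of them. ∎
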